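\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}
\usepackage{mathrsfs}
\usepackage{bm}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\upshape}{\nobreak\hfill
  $\square$\endtrivlist}
\newenvironment{remark}{\trivlist
  \item[\hskip\labelsep{\itshape Remark.}]\upshape}{\endtrivlist}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}

\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\IC{\mathrm{IC}}
\newcommand\BM{\mathrm{BM}}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cst{\underline{\mathbb C}}

\begin{document}
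\title{Chern classes and the Mirković-Vilonen basis for $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baumann and Demarais proved that in any tensor product of irreducible
representations of $\SL_2(\CC)$, the Mirković-Vilonen basis is the
specialization at $q=1$ of the dual canonical basis. We give a short proof
of their theorem, in which the main computation is that of the class of one
divisor in a tower of $\PP^1$-bundles.
\end{abstract}

\section{Introduction}
Let $G$ be a complex connected reductive group and let $V(\lambda)$ be its
irreducible representation of highest weight $\lambda$. A tensor product
$V(\bm\lambda)=V(\lambda_1)\otimes\cdots\otimes V(\lambda_r)$ carries two
bases of quite different origins:
\begin{itemize}
\item
The dual canonical basis comes from the quantum group. One dualizes the basis
constructed in chapter~27 of \cite{Lusztig} and sets $q=1$.
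\item
The Mirković-Vilonen (MV) basis comes from the geometric Satake equivalence.
It consists of classes of algebraic cycles in a convolution variety
\cite{MirkovicVilonen,GoncharovShen,BaumannGaussentLittelmann}.
\end{itemize}
These bases can already differ for $\SL_3(\CC)$
\cite{FontaineKamnitzerKuperberg}. In rank one, however, Baumann and Demarais
\cite{BaumannDemarais}, building on the thesis \cite{Demarais}, established
the following result.

\trivlist
\item[\hskip\labelsep{\bfseries Theorem.}]
\itshape
Let $G=\SL_2(\CC)$. For all dominant weights $\lambda_1,\ldots,\lambda_r$,
the MV basis of $V(\bm\lambda)$ is equal to its dual canonical basis at $q=1$.
\upshape
\endtrivlist

As in \cite{BaumannDemarais}, it is understood that the tensor factors are
listed in the order opposite to that of Frenkel and Khovanov
\cite{FrenkelKhovanov}.

The proof in \cite{BaumannDemarais} starts from a formula of
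\cite{BaumannGaussentLittelmann} that expresses transition coefficients as
intersection multiplicities in a Beilinson-Drinfeld family. It then evaluates
these multiplicities in local charts, by means of elimination, a Newton
polygon and Nakayama's lemma. Our purpose is to show that all this can be
avoided by taking the closures of the cycles and computing in ordinary
cohomology.

Here is the argument. The $n$-th tensor power of $\CC^2$ is the cohomology of
the smooth projective variety of chains of lattices
$L_0\supset\cdots\supset L_n$. The line bundles $L_{i-1}/L_i$ extend to the
Beilinson-Drinfeld family, so the standard basis of the tensor power consists
of the squarefree monomials in their Chern classes $t_i$. The closures of the
MV cycles are built recursively from the divisors $\{L_{i+1}=zL_{i-1}\}$. Such
a divisor has class $t_{i+1}-t_i$, and this is Frenkel and Khovanov's
recursion for the dual canonical basis. One passes to arbitrary tensor
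products by restricting cycles to an open subset.

We rely on two things, both of which are also used in \cite{BaumannDemarais}:
the geometric Satake equivalence, with the constructions that define the MV
basis, and Frenkel and Khovanov's description of the dual canonical basis. No
result of \cite{BaumannDemarais} is needed, and from
\cite{BaumannGaussentLittelmann} we take only the definition of the basis.

Most of the geometric objects below are well known. The divisors and their
projections are those of Cautis and Kamnitzer (\cite{CautisKamnitzer},
sect.~2), who used them to realize cups and caps in equivariant $K$-theory;
Lemma~\ref{le:Class} is a cohomological form of their computation. Iterated
$\PP^1$-bundles indexed by cup diagrams occur in the work of Fung \cite{Fung},
Khovanov \cite{Khovanov}, and Stroppel and Webster \cite{StroppelWebster} on
two-row Springer fibers; see \cite{SpinkTewari} for recent results on their
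classes. Fontaine, Kamnitzer and Kuperberg \cite{FontaineKamnitzerKuperberg}
connect these varieties with webs through the Satake equivalence, which
addresses the invariant vectors in a tensor power. The idea that Chern classes
act as raising operators goes back to Ginzburg \cite{Ginzburg}. Lastly, the
plan of reducing to tensor powers comes from \cite{BaumannDemarais}, where
Proposition~\ref{pr:Cartan} is obtained by comparing intersection
multiplicities. What we add is the observation that these ingredients, joined
by Proposition~\ref{pr:Monomials}, give the whole theorem directly.

Sect.~\ref{se:DualCan} states the result of Frenkel and Khovanov.
Sect.~\ref{se:MV} defines the MV basis, translates it into the language of
lattices, and reduces the problem to tensor powers. Sect.~\ref{se:Geometry}
computes the classes of the cycles.

\section{The dual canonical basis}
\label{se:DualCan}
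From now on $G=\SL_2(\CC)$. We identify weights with integers, so that $V(k)$
has dimension $k+1$, and we write $(x_+,x_-)$ for the standard basis of
$V=V(1)$. A word $w\in\{+,-\}^n$ gives the vector
$x_w=x_{w(1)}\otimes\cdots\otimes x_{w(n)}$ in $V^{\otimes n}$. For
$1\leq i<n$, define a linear map
$\gamma_i:V^{\otimes(n-2)}\to V^{\otimes n}$ by
$$\gamma_i(x_{uv})=x_{u-+v}-x_{u+-v},$$
where the words $u$ and $v$ have lengths $i-1$ and $n-i-1$.

Each $V(k)$ is equipped with a highest weight vector (specified in
sect.~\ref{ss:Def}). Let $p_k:V^{\otimes k}\to V(k)$ be the $G$-equivariant
map that sends $x_+^{\otimes k}$ to this vector. Given nonnegative integers
$\bm\lambda=(\lambda_1,\ldots,\lambda_r)$ with sum $n$, set
$$p=p_{\lambda_1}\otimes\cdots\otimes p_{\lambda_r}:
V^{\otimes n}\to V(\bm\lambda).$$

At $q=1$ and with the order of the factors reversed, Theorems~1.9 and~1.11 of
\cite{FrenkelKhovanov} give the following statement. Its first two items can
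also be read off from \cite{FrenkelKhovanovKirillov}, Theorem~3.1.

\begin{theorem}[Frenkel-Khovanov]
\label{th:FK}
The dual canonical bases of the spaces $V^{\otimes n}$ are families
$(y_w)_{w\in\{+,-\}^n}$ with the following properties.
\begin{enumerate}
\item
\label{it:FKa}
If $w=+\cdots+-\cdots-$ (either block may be empty), then $y_w=x_w$.
\item
\label{it:FKb}
If $u$ has length $i-1$, then $y_{u-+v}=\gamma_i(y_{uv})$.
\item
\label{it:FKc}
Each element of the dual canonical basis of $V(\bm\lambda)$ has the form
$p(y_w)$.
\end{enumerate}
\end{theorem}

\section{The Mirković-Vilonen basis}
\label{se:MV}
\subsection{Definition}
\label{ss:Def}
Homology and cohomology have complex coefficients. For a locally closed subset
$S$ with inclusion map $s$, we write $H^k_S(\mathscr A)$ for
$H^k(S,s^!\mathscr A)$.

Let $\Gr=\PGL_2(\CC[z,z^{-1}])/\PGL_2(\CC[z])$. For $\mu\in\mathbb Z$, let
$T_\mu$ be the orbit of the point $[\mathrm{diag}(z^\mu,1)]$ under the group
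of lower unitriangular matrices over $\CC[z,z^{-1}]$. For $k\geq0$, let
$\Gr^k$ be the $\PGL_2(\CC[z])$-orbit of $[\mathrm{diag}(z^k,1)]$ and let
$\IC_k$ be the intersection cohomology sheaf of its closure.

The geometric Satake equivalence \cite{MirkovicVilonen} says that
$F=H^\bullet(\Gr,-)$ identifies the category of $\PGL_2(\CC[z])$-equivariant
perverse sheaves on $\Gr$ with that of finite dimensional representations of
$G$, and that $F(\IC_k)=V(k)$. The $\mu$-weight space of $F(\mathscr A)$ is
$H^\mu_{T_\mu}(\mathscr A)$, embedded by the natural maps
\begin{equation}
\label{eq:Weight}
H^\mu_{T_\mu}(\mathscr A)\xleftarrow{\ \sim\ }
H^\mu_{\overline{T_\mu}}(\mathscr A)\longrightarrow H^\mu(\Gr,\mathscr A)
\end{equation}
(\cite{MirkovicVilonen}, Theorems~3.5 and~3.6).

Let $\Gr_r$ be the $r$-fold convolution variety and let $m_r:\Gr_r\to\Gr$ be
the map $[g_1,\ldots,g_r]\mapsto[g_1\cdots g_r]$. The convolution
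$\mathscr A_1*\cdots*\mathscr A_r$ is the direct image by $m_r$ of the twisted
product of the sheaves $\mathscr A_j$. Fusion provides isomorphisms of
representations
\begin{equation}
\label{eq:Fusion}
F(\mathscr A_1)\otimes\cdots\otimes F(\mathscr A_r)\cong
F(\mathscr A_1*\cdots*\mathscr A_r),
\end{equation}
which are natural, associative, and compatible with \eqref{eq:Weight}
(\cite{MirkovicVilonen}, sects.~5 and~6, in particular Proposition~6.4). We
recall their construction in sect.~\ref{ss:Fusion}, in the one case where we
need it.

Fix $\bm\lambda=(\lambda_1,\ldots,\lambda_r)$ with sum $n$. The conditions
$[g_j]\in\Gr^{\lambda_j}$ define a smooth $n$-dimensional subvariety
$\Gr_r^{\bm\lambda}$ of $\Gr_r$. The intersection cohomology sheaf
$\IC_{\bm\lambda}$ of its closure is the twisted product of the sheaves
$\IC_{\lambda_j}$. Restriction to $\Gr_r^{\bm\lambda}$, followed by Alexander
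duality, gives an isomorphism
\begin{equation}
\label{eq:DefMV}
V(\bm\lambda)_\mu=H^\mu_{m_r^{-1}(T_\mu)}(\IC_{\bm\lambda})
\xrightarrow{\ \sim\ }
H^{\BM}_{n-\mu}\bigl(\Gr_r^{\bm\lambda}\cap m_r^{-1}(T_\mu)\bigr).
\end{equation}
The variety on the right is empty or of pure dimension $(n-\mu)/2$. By
definition, the MV basis of $V(\bm\lambda)$ is formed by the fundamental
classes of its irreducible components, for all $\mu$ (\cite{GoncharovShen},
sect.~2.4; \cite{BaumannGaussentLittelmann}, sect.~2.3).

We use the usual normalizations. The highest weight vector of $V(k)$ is the
one that belongs to the MV basis, and $G$ is identified with $\SL_2(\CC)$ by
means of the MV basis $(x_+,x_-)$ of $V$. Thus $\Gr^1=\PP^1$ and, in
$V=H^\bullet(\PP^1)$, we have $x_+=c_1(\mathcal O(1))$ and $x_-=1$. Here and
below, cohomology rings carry their unshifted grading.

\subsection{Chains of lattices}
\label{ss:Chains}
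Let $L_0=\CC[z]e_1\oplus\CC[z]e_2$. Setting $L_i=g_1\cdots g_iL_0$, for
representatives $g_j$ that are polynomial matrices of determinant $z$,
identifies $\Gr_n^{(1,\ldots,1)}$ with the variety of chains of
$\CC[z]$-modules
$$X_n=\bigl\{L_0\supset L_1\supset\cdots\supset L_n\bigm|
L_{i-1}/L_i\cong\CC[z]/(z)\text{ for all }i\bigr\}.$$
The map $m_n$ sends a chain to the class of the lattice $L_n$. Choosing $L_i$
amounts to choosing a line in the plane $L_{i-1}/zL_{i-1}$. Hence
$X_i\to X_{i-1}$ is a $\PP^1$-bundle, and the line bundle $L_{i-1}/L_i$
restricts to $\mathcal O(1)$ on its fibers. In particular $X_n$ is smooth and
projective, and if we set
$$t_i=c_1(L_{i-1}/L_i)\in H^2(X_n),$$
then $t_1\cdots t_n$ is the class of a point. The isomorphism
\eqref{eq:Fusion} reads $V^{\otimes n}\cong H^\bullet(X_n)$.

For a lattice $L$, let $b(L)$ be the least integer $b$ such that
$z^be_2\in L$. The last lattice of a chain has a basis of the form
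$(z^{n-b}e_1+ge_2,\,z^be_2)$, with $b=b(L_n)$ and $g\in\CC[z]$, so its class
lies in $T_{n-2b}$.

The vector $z^{b(L_{i-1})}e_2$ is nonzero in $L_{i-1}/zL_{i-1}$, so it lies on
just one line of this plane. Therefore:
\begin{equation}
\label{eq:Step}
\begin{gathered}
\text{given $L_{i-1}$, exactly one choice of $L_i$ has $b(L_i)=b(L_{i-1})$,}\\
\text{and all the others have $b(L_i)=b(L_{i-1})+1$.}
\end{gathered}
\end{equation}
We attach a word $w$ to each chain by putting $w(i)=+$ in the first case and
$w(i)=-$ in the second. Let $C_w\subset X_n$ be the set of chains with word
$w$ and let $Y_w$ be its closure.

\begin{proposition}
\label{pr:Cycles}
The variety $Y_w$ is irreducible, and its dimension is the number of letters
$-$ in $w$. The classes $[Y_w]\in H^\bullet(X_n)$ form the MV basis of
$V^{\otimes n}$.
\end{proposition}
\begin{proof}
By \eqref{eq:Step}, $C_{w+}$ is a section over $C_w$ of the bundle
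$X_{n+1}\to X_n$, and $C_{w-}$ is the complement of this section. By
induction, $C_w$ is locally closed and irreducible of the stated dimension.

If $\mu=n-2b$, then $X_n\cap m_n^{-1}(T_\mu)$ is the disjoint union of the
sets $C_w$ such that $w$ has $b$ letters $-$. These all have dimension $b$, so
the irreducible components of the union are the corresponding sets
$Y_w\cap m_n^{-1}(T_\mu)$. The fundamental class of such a component is the
restriction of the class of $Y_w$ in
$H^{\BM}_{2b}\bigl(X_n\cap m_n^{-1}(\overline{T_\mu})\bigr)$. Hence
\eqref{eq:Weight} sends it to $[Y_w]$.
\end{proof}

\subsection{Fusion}
\label{ss:Fusion}
Let $\mathcal X$ be the variety of pairs formed by a point
$\mathbf a=(a_1,\ldots,a_n)\in\CC^n$ and a chain $L_0\supset\cdots\supset L_n$
with $L_{i-1}/L_i\cong\CC[z]/(z-a_i)$. This is the Beilinson-Drinfeld
deformation of $X_n$. Here $L_i$ is given by a line in
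$L_{i-1}/(z-a_i)L_{i-1}$, so $\mathcal X$ is a tower of $\PP^1$-bundles over
$\CC^n$. The base being contractible, restriction from $\mathcal X$ to any
fiber $\mathcal X_{\mathbf a}$ is an isomorphism in cohomology.

The fiber over $0$ is $X_n$. If on the contrary the $a_i$ are distinct, then
the Chinese remainder theorem gives $L_0/L_n=Q_1\oplus\cdots\oplus Q_n$, where
$Q_i$ is a one-dimensional quotient of $L_0/(z-a_i)L_0=\CC^2$, and
\begin{equation}
\label{eq:Kernel}
L_i=\ker(L_0\to Q_1\oplus\cdots\oplus Q_i).
\end{equation}
The map $L_\bullet\mapsto(Q_1,\ldots,Q_n)$ is the factorization isomorphism
$\mathcal X_{\mathbf a}\cong(\PP^1)^n$.

The isomorphism \eqref{eq:Fusion} is defined by spreading the twisted product
over the Beilinson-Drinfeld family and transporting its cohomology from a
fiber with distinct $a_i$ to the fiber over $0$. When all the $\mathscr A_j$
are $\IC_1$, the spread-out sheaf is the constant sheaf on $\mathcal X$, up to
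a shift. So in this case \eqref{eq:Fusion} is the composition
\begin{equation}
\label{eq:Transport}
V^{\otimes n}=H^\bullet\bigl((\PP^1)^n\bigr)\cong
H^\bullet(\mathcal X_{\mathbf a})\xleftarrow{\ \sim\ }H^\bullet(\mathcal X)
\xrightarrow{\ \sim\ }H^\bullet(X_n).
\end{equation}

\begin{proposition}
\label{pr:Monomials}
Under this identification, $x_w=\prod_{w(i)=+}t_i$.
\end{proposition}
\begin{proof}
The line bundle $L_{i-1}/L_i$ is defined on all of $\mathcal X$. By
\eqref{eq:Kernel}, its restriction to $\mathcal X_{\mathbf a}$ is $Q_i$, the
pullback of $\mathcal O(1)$ from the $i$-th factor of $(\PP^1)^n$. Thus the
class $\prod_{w(i)=+}c_1(L_{i-1}/L_i)$ in $H^\bullet(\mathcal X)$ restricts to
$x_w$ at the left end of \eqref{eq:Transport} and to $\prod_{w(i)=+}t_i$ at
the right end.
\end{proof}

\subsection{Reduction to tensor powers}
\begin{proposition}
\label{pr:Cartan}
The map $p:V^{\otimes n}\to V(\bm\lambda)$ sends each element of the MV basis
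either to zero or to an element of the MV basis.
\end{proposition}
\begin{proof}
The map $m_k:X_k\to\overline{\Gr^k}$ is an isomorphism over $\Gr^k$. Indeed,
the points of $\Gr^k$ are the lattices $L\subset L_0$ with
$L_0/L\cong\CC[z]/(z^k)$, and the only chain that ends at such an $L$ is
$L_i=L+z^iL_0$.

By the Satake equivalence, $p_k=F(\pi_k)$ for a morphism
$\pi_k:(m_k)_*\cst_{X_k}[k]\to\IC_k$. Over $\Gr^k$ both sheaves are $\cst[k]$,
so there $\pi_k$ is a scalar. This scalar is $1$. Indeed $x_+^{\otimes k}$ is
the class of a point by Proposition~\ref{pr:Monomials}, so $p_k$ matches the
MV basis elements of weight $k$ on the two sides, and both are the class of
the point $\Gr^k\cap T_k$.

Let $f:X_n\to\overline{\Gr_r^{\bm\lambda}}$ be the map that multiplies the
entries of $[g_1,\ldots,g_n]$ in consecutive blocks of sizes
$\lambda_1,\ldots,\lambda_r$. It satisfies $m_r\circ f=m_n$, and locally on
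the target it is the product of the maps $m_{\lambda_j}$. Hence $f$ is an
isomorphism over $U=\Gr_r^{\bm\lambda}$, which we may therefore regard as an
open subset of $X_n$, and the twisted product of the $\pi_{\lambda_j}$ is a
morphism
$$\pi:f_*\cst_{X_n}[n]\to\IC_{\bm\lambda}$$
that is the identity over $U$. Since \eqref{eq:Fusion} is natural and
associative, $\pi$ induces $p$ in cohomology.

Take cohomology with supports in $m_r^{-1}(T_\mu)$. Restriction to $U$
commutes with $\pi$, so we get a commutative square
$$\begin{CD}
(V^{\otimes n})_\mu@>p>>V(\bm\lambda)_\mu\\
@V{\wr}VV@VV{\wr}V\\
H^{\BM}_{n-\mu}\bigl(X_n\cap m_n^{-1}(T_\mu)\bigr)@>>>
H^{\BM}_{n-\mu}\bigl(U\cap m_r^{-1}(T_\mu)\bigr)
\end{CD}$$
in which the vertical arrows are \eqref{eq:DefMV} and the bottom arrow is
restriction to an open subset. This restriction sends the class of an
irreducible component $Z$ to the class of the irreducible component $Z\cap U$
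if $Z$ meets $U$, and to zero otherwise.
\end{proof}

\section{Geometry of the cycles}
\label{se:Geometry}
\subsection{A divisor}
Fix $1\leq i<n$. Following \cite{CautisKamnitzer}, we consider the subvariety
$$D=\{L_\bullet\in X_n\mid L_{i+1}=zL_{i-1}\},$$
its inclusion $\iota:D\to X_n$, and the map
$$\sigma:D\to X_{n-2},\qquad
L_\bullet\mapsto(L_0,\ldots,L_{i-1},z^{-1}L_{i+2},\ldots,z^{-1}L_n).$$
The map $\sigma$ is a $\PP^1$-bundle, because it forgets only the line
$L_i/zL_{i-1}$ in $L_{i-1}/zL_{i-1}$.

\begin{lemma}
\label{le:Class}
The map $\iota_*\sigma^*:H^\bullet(X_{n-2})\to H^\bullet(X_n)$ is equal to
$\gamma_i$.
\end{lemma}
\begin{proof}
Multiplication by $z$ is a morphism of line bundles
$L_{i-1}/L_i\to L_i/L_{i+1}$. It vanishes when $zL_{i-1}\subset L_{i+1}$, that
is, on $D$, since both lattices have codimension two in $L_{i-1}$. It vanishes
transversally: it is pulled back from $X_{i+1}$, and on each fiber of
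$X_{i+1}\to X_i$ it is a nonzero section of $\mathcal O(1)$. Hence
$$[D]=t_{i+1}-t_i.$$
Moreover $\sigma^*t_k=\iota^*t_k$ for $k<i$ and $\sigma^*t_k=\iota^*t_{k+2}$
for $k\geq i$. If $u$ has length $i-1$, then Proposition~\ref{pr:Monomials}
and the projection formula give
$$\iota_*\sigma^*(x_{uv})=\iota_*\iota^*(x_{u--v})
=(t_{i+1}-t_i)\,x_{u--v}=x_{u-+v}-x_{u+-v},$$
which is $\gamma_i(x_{uv})$.
\end{proof}

\begin{lemma}
\label{le:Preimage}
If $u$ and $v$ are words of lengths $i-1$ and $n-i-1$, then
$Y_{u-+v}=\sigma^{-1}(Y_{uv})$.
\end{lemma}
\begin{proof}
Take a chain in $C_{u-+v}$. The lattice $zL_{i-1}$ is one of the possible
successors of $L_i$, and $b(zL_{i-1})=b(L_{i-1})+1=b(L_i)$. By the uniqueness
in \eqref{eq:Step}, it is equal to $L_{i+1}$. So the chain lies in $D$. Its
image under $\sigma$ has word $uv$, because dividing lattices by $z$ does not
change the increments of $b$. Thus $Y_{u-+v}\subset\sigma^{-1}(Y_{uv})$. Both
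sides are closed and irreducible of dimension $\dim Y_{uv}+1$, so they are
equal.
\end{proof}

\subsection{Conclusion}
\begin{theorem}
\label{th:Power}
For every word $w$, we have $[Y_w]=y_w$.
\end{theorem}
\begin{proof}
We use induction on the length $n$ of $w$. Suppose first that $w$ consists of
$k$ letters $+$ followed by $n-k$ letters $-$. Then $C_w$ is dense in the
fiber of $X_n\to X_k$ over the point $C_{+\cdots+}$. So
$[Y_w]=t_1\cdots t_k=x_w=y_w$, by Proposition~\ref{pr:Monomials} and
Theorem~\ref{th:FK}~\ref{it:FKa}.

Otherwise we can write $w=u{-}{+}v$, with $u$ of some length $i-1$. Since
$\sigma$ is smooth, Lemma~\ref{le:Preimage} gives
$[Y_w]=\iota_*\sigma^*[Y_{uv}]$. By Lemma~\ref{le:Class} and the induction
hypothesis this is $\gamma_i(y_{uv})$, which is $y_w$ by
Theorem~\ref{th:FK}~\ref{it:FKb}.
\end{proof}

We can now prove the theorem of the introduction. An element of the dual
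canonical basis of $V(\bm\lambda)$ is a nonzero vector of the form $p(y_w)$,
by Theorem~\ref{th:FK}~\ref{it:FKc}. The vector $y_w$ belongs to the MV basis
of $V^{\otimes n}$ by Theorem~\ref{th:Power} and Proposition~\ref{pr:Cycles},
so $p(y_w)$ belongs to the MV basis of $V(\bm\lambda)$ by
Proposition~\ref{pr:Cartan}. One basis is thus contained in the other, and
therefore they are equal.\hfill$\square$

\begin{remark}
Unwinding the induction shows that $Y_w$ is an iterated $\PP^1$-bundle and
gives a closed formula for its class. Match the letters of $w$ as brackets,
with $-$ opening and $+$ closing. Then
$$[Y_w]=\prod_{\text{matched pairs }i<j}(t_j-t_i)
\prod_{\substack{k\text{ unmatched}\\w(k)=+}}t_k.$$
For instance,
$[Y_{--++}]=(t_3-t_2)(t_4-t_1)=x_{--++}-x_{-+-+}-x_{+-+-}+x_{++--}$.
\end{remark}

\end{document}
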